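\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\title[Compact center foliations of automorphisms]{Compact center foliations of partially hyperbolic automorphisms of complex manifolds}
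\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a partially hyperbolic automorphism of a compact K\"ahler manifold, preserving a center foliation with compact leaves. We prove that this foliation, which is only assumed to be continuous, is holomorphic. This establishes a conjecture of Xu and Zhang for compact center foliations, in every dimension and with no bunching, transitivity or volume assumption. On general compact complex manifolds, we determine the ranks for which the center foliation of a fibered system must be holomorphic: this happens exactly when the stable and unstable bundles both have rank one. In particular, there is a fibered system on a fourfold whose center foliation is nowhere holomorphic, which answers a question of Xu and Zhang.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold, equipped with a Hermitian metric. An automorphism $f$ of $X$ is \emph{partially hyperbolic} if there are a continuous $Df$-invariant splitting
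\[
TX=E^s\oplus E^c\oplus E^u
\]
and an integer $k\geq 1$ such that, for all unit vectors $v^s,v^c,v^u$ of the three summands at the same point,
\[
\|Df^kv^s\|<1<\|Df^kv^u\|
\qquad\text{and}\qquad
\|Df^kv^s\|<\|Df^kv^c\|<\|Df^kv^u\|.
\]
The summands are complex subbundles of $TX$. We assume that they are nonzero, and call the triple $(s,c,u)$ of their complex ranks the \emph{type} of $f$.

These bundles are obtained by a limiting process, and nothing in their definition makes them holomorphic. This article concerns the regularity of $E^c$. A \emph{center foliation} is an $f$-invariant continuous foliation whose leaves are $C^1$ and tangent to $E^c$. It is \emph{compact} if all its leaves are compact. If the leaves are moreover the fibers of a locally trivial continuous fibration, then $f$ is called \emph{fibered}. In the real category such foliations can be very irregular: Shub and Wilkinson \cite{SW00} found real-analytic fibered systems whose center foliation is not absolutely continuous.

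The holomorphic theory begins with the work of Ghys \cite{Ghy95} and Cantat \cite{Can04} on Anosov automorphisms, for which $E^c=0$. Partially hyperbolic automorphisms were studied by Xu and Zhang \cite{XZ}. Using quasiconformal geometry, they proved that the center foliation of a fibered system on a threefold is holomorphic. They also constructed, in each dimension $n\geq5$, fibered systems on non-K\"ahler manifolds whose center foliation is nowhere holomorphic. They then conjectured that $E^c$ is holomorphic whenever $X$ is K\"ahler, and asked whether a fibered system with non-holomorphic center exists in dimension four (see Conjecture~4 and the Problem following it in \cite[\S1]{XZ}).

\smallskip

Our first result proves the conjecture for every compact center foliation.

\begin{theorem}[Theorem~\ref{thm:kahler}]\label{main A}
Let $f$ be a partially hyperbolic automorphism of a compact K\"ahler manifold $X$, with a compact center foliation. Then the center leaves have bounded volume, and $E^c$ is a holomorphic subbundle of $TX$.
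\end{theorem}

Fibered systems on K\"ahler manifolds are therefore holomorphic skew products.

\begin{corollary}[Corollary~\ref{cor:skew}]\label{main cor}
Let $f$ be a fibered partially hyperbolic automorphism of a compact K\"ahler manifold $X$. Then the center leaves are the fibers of a holomorphic submersion $X\to B$ onto a compact K\"ahler manifold, and $f$ induces an Anosov automorphism $g$ of $B$. If $s=1$ or $u=1$, then $B$ is a complex torus and $g$ is affine.
\end{corollary}

We next drop the K\"ahler assumption. Whether the center must be holomorphic is then decided by the type.

\begin{theorem}[Theorems~\ref{thm:rank one} and~\ref{thm:examples}]\label{main B}
Let $s,c,u$ be positive integers.
\begin{enumerate}
\item[(i)] If $s=u=1$, then every fibered partially hyperbolic automorphism of type $(s,c,u)$ of a compact complex manifold has a holomorphic center foliation.
\item[(ii)] If $\max(s,u)\geq2$, then there is a fibered partially hyperbolic automorphism of type $(s,c,u)$ of a compact complex manifold for which $E^c$ is holomorphic on no nonempty open set.
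\end{enumerate}
\end{theorem}

The type $(1,1,1)$ is the theorem of Xu and Zhang, and the type $(1,1,2)$ answers their question on fourfolds.

The idea behind Theorem~\ref{main A} is to compare the topological space of center leaves with the analytic space of compact cycles of $X$. This comparison needs the dynamics. For instance, the twistor fibration $\P^3\to S^4$ is a continuous fibration of a K\"ahler manifold by complex curves, and its fibers form a totally real subset of the space of lines. In our situation, a small deformation $Z$ of a center leaf has iterates of bounded volume, so each $f^k(Z)$ is covered by a bounded number of small connected pieces. Hyperbolicity then prevents $Z$ from extending in the stable or unstable directions (Proposition~\ref{prop:tangent}). It follows that the graph of $E^c$ lies in an analytic set of dimension $\dim X$, and this forces $E^c$ to be holomorphic.

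\begin{remark}
Compactness of the leaves cannot be removed from Theorem~\ref{main A}, as the classical Betti foliation shows (Example~\ref{ex:betti}). The conjecture of Xu and Zhang thus needs some restriction on the center. We also point out that we do not classify the Anosov automorphism $g$ of Corollary~\ref{main cor} when $s,u\geq2$.
\end{remark}

In \S\ref{sec:volume} we bound the volume of the leaves, and in \S\ref{sec:kahler} we prove Theorem~\ref{main A}. The two parts of Theorem~\ref{main B} are proved in \S\ref{sec:rank one} and \S\ref{sec:examples}.

\subsection*{Notation and setting}
We write $n=\dim_\C X$. All foliations are continuous, with $C^1$ leaves tangent to a continuous subbundle of $TX$. When this subbundle is complex, the leaves are immersed complex submanifolds. A subset of $X$ is \emph{saturated} if it is a union of leaves. The leaves with trivial holonomy form a dense subset of $X$ \cite{EMT77}. By Reeb stability, a compact leaf $L$ with trivial holonomy has arbitrarily small saturated neighborhoods of the form $L\times D$, where $D$ is a transversal ball.

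We denote by $\cC(X)$ the Barlet space of effective compact analytic $c$-cycles of $X$. It is a reduced complex space, on which the volume is a continuous function. We use the following facts \cite{Bar75,Dou66,Fuj78,Lie78}.
\begin{enumerate}
\item[(C1)] The cycles of volume at most $V$ form a compact subset of $\cC(X)$. Convergence of cycles implies Hausdorff convergence of their supports.
\item[(C2)] If $X$ is in Fujiki's class, that is, bimeromorphic to a compact K\"ahler manifold, then the irreducible components of $\cC(X)$ are compact.
\item[(C3)] Let $L\subset X$ be a compact connected submanifold of dimension $c$. The cycles close to $[L]$ are connected submanifolds, given locally as graphs over $L$ that depend holomorphically on the cycle. The germ of $\cC(X)$ at $[L]$ is the reduced germ of the Douady space, so it embeds into $H^0(L,N_{L/X})$.
\end{enumerate}

From the dynamical side we need one theorem, due to Bohnet and Bonatti \cite[Theorem~1]{BB16}.
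\begin{enumerate}
\item[(BB)] If the center leaves are compact and have bounded volume, then there are $f$-invariant foliations $\W^{cs}$ and $\W^{cu}$, tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, whose leaves are unions of center leaves.
\end{enumerate}
This applies in particular to fibered systems.

\section{Volume bounds for foliations with compact complex leaves}\label{sec:volume}
This section involves no dynamics. Let $(X,\omega)$ be a compact K\"ahler manifold, foliated by compact complex submanifolds of dimension $c$. We write $L_x$ for the leaf through $x$ and set
\[
v(x)=\int_{L_x}\omega^c .
\]
We show that $v$ is bounded. For smooth foliations, this is a case of a theorem of Edwards, Millett and Sullivan \cite{EMS77}. Since center foliations are only continuous, we give a proof, which follows their use of Newman's theorem \cite{New31}: a homeomorphism of finite order of a connected manifold is the identity as soon as it is the identity on a nonempty open set.

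For a leaf $L$, choose a tubular neighborhood $N$ with a smooth retraction $\rho\colon N\to L$ whose fibers are transverse to the foliation. Any leaf $L'\subset N$ is a finite covering of $L$ via $\rho$. If its degree is $d$, then $L'$ is homologous to $dL$, and so
\begin{equation}\label{eq:degree}
\int_{L'}\omega^c=d\int_L\omega^c .
\end{equation}

\begin{lemma}\label{lem:nearby}
Suppose that $x_j\to x\in L$ and that $v(x_j)$ is bounded. Then $L_{x_j}\subset N$ for large $j$, and $v(x_j)$ is a positive integer multiple of $v(x)$. In particular, $v$ is lower semicontinuous.
\end{lemma}

\begin{proof}
By (C1), we may assume that the cycles $[L_{x_j}]$ converge. The support $S$ of the limit contains $x$. It is connected and saturated, being a Hausdorff limit of leaves. Each leaf in $S$ is an irreducible component of $S$, so $S$ is a finite disjoint union of leaves. Hence $S=L$, and we conclude by \eqref{eq:degree}.
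\end{proof}

\begin{proposition}\label{prop:bounded}
The function $v$ is bounded on $X$.
\end{proposition}

\begin{proof}
Put $\overline v(x)=\limsup_{y\to x}v(y)$ and $\Sigma=\{\overline v=\infty\}$. Then $v\leq\overline v$, and $\Sigma$ is closed and saturated. We must show that $\Sigma$ is empty.

We first note that $\overline v$ is locally constant on $X\setminus\Sigma$. A leaf $L_x$ outside $\Sigma$ has a finite holonomy group $H$, which acts faithfully on a connected transversal, and the leaf through a point $z$ of this transversal covers $L_x$ with degree $|H\cdot z|$ (see \cite{Eps76}). By Newman's theorem, the free orbits are dense. Thus $\overline v=|H|\,v(x)$ near $x$.

Assume that $\Sigma\neq\varnothing$. By Baire's theorem, $v$ is bounded on a nonempty relatively open subset $O\subset\Sigma$. Choose $x\in O$ with $2v(x)>\sup_Ov$, and set $V=v(x)$. By Lemma~\ref{lem:nearby}, there is an open ball $\Omega\subset X$ around $x$ such that $v=V$ on $\Sigma\cap\Omega$.

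Let $G$ be a connected component of $X\setminus\Sigma$ meeting $\Omega$. It is saturated, and $\overline v$ takes a constant finite value on it. We claim that this value is $V$.

Since $\Omega$ is connected and $x\notin G$, there is a point $y\in\partial G\cap\Omega$. It lies in $\Sigma$. Let $D$ be the fiber at $y$ of a tubular neighborhood of $L_y$, and let $h$ be the holonomy germ on $(D,y)$ of a loop in $L_y$. By Lemma~\ref{lem:nearby}, the leaves through the points of $\Sigma\cap D$ near $y$ cover $L_y$ with degree one. Hence $h$ fixes these points. Moreover, $h$ preserves $G\cap D$, whose boundary in $D$ lies in $\Sigma$. We can therefore define a germ of homeomorphism $h'$ of $(D,y)$ by
\[
h'=h\ \text{ on } G\cap D,\qquad h'=\id\ \text{ on } D\setminus G.
\]
Again by Lemma~\ref{lem:nearby}, the leaves through the points of $G\cap D$ near $y$ cover $L_y$ with bounded degree. Thus $h'$ has finite order, and is represented by a homeomorphism of finite order of a connected neighborhood of $y$ in $D$.

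Now $v$ is bounded on $\overline G$ by lower semicontinuity, and it is unbounded on every neighborhood of $y$ in $D$. So every such neighborhood meets the open set $D\setminus\overline G$, where $h'$ is the identity. Newman's theorem gives $h'=\id$. Applying this to finitely many generators of $\pi_1(L_y)$, we find that the leaves of $G$ passing near $y$ cover $L_y$ with degree one. Hence $v=V$ on a nonempty open subset of $G$, which proves the claim.

It follows that $v\leq V$ on all of $\Omega$. This contradicts $x\in\Sigma$.
\end{proof}

\section{The case of K\"ahler manifolds}\label{sec:kahler}
In this section we prove Theorem~\ref{main A}. The first two statements hold on any compact Hermitian manifold $X$.

We begin with a consequence of Lelong's lower bound for the volume of an analytic set, in the spirit of Gromov's entropy estimate \cite{Gro03}.

\begin{lemma}\label{lem:pieces}
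For all $\delta,V>0$ there is an integer $N$ with the following property. Every compact complex submanifold $Z\subset X$ of dimension $c$ and volume at most $V$ is the union of at most $N$ connected open subsets, each contained in a ball of $X$ of radius $\delta$.
\end{lemma}

\begin{proof}
Choose concentric coordinate balls $B_i\Subset B_i'$, for $1\leq i\leq\ell$, such that the $B_i$ cover $X$ and each $B_i'$ lies in a ball of radius $\delta$. By Lelong's inequality, there is $\kappa>0$ such that every closed analytic subset of $B_i'$ of pure dimension $c$ that meets $B_i$ has volume at least $\kappa$. Hence at most $V/\kappa$ connected components of $Z\cap B_i'$ meet $B_i$. As $i$ varies, these components cover $Z$, and there are at most $\ell V/\kappa$ of them.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:tangent}
Let $f$ be a partially hyperbolic automorphism of $X$ with a compact center foliation whose leaves have bounded volume. Every center leaf $L$ with trivial holonomy has a neighborhood $U$ with the following property. If $Z\subset U$ is a compact connected complex submanifold of dimension $c$ such that
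\[
\sup_{k\in\Z}\vol f^k(Z)<\infty,
\]
then $Z$ is tangent to $E^c$.
\end{proposition}

\begin{proof}
Let $\W^{cs}$ and $\W^{cu}$ be the foliations given by (BB). Choose a saturated neighborhood $U\simeq L\times D$, where the transversal $D$ is contained in a foliation box of $\W^{cs}$ and in a foliation box of $\W^{cu}$. Let
\[
p\colon U\longrightarrow D\longrightarrow\R^{2u}
\]
be the projection along the center leaves, followed by the transverse coordinate of the box of $\W^{cs}$. Each leaf of $\W^{cs}$ is a union of center leaves and meets the box in countably many plaques. Therefore:
\begin{enumerate}
\item[(a)] each fiber of $p$ is contained in a leaf of $\W^{cs}$;
\item[(b)] $p$ is constant on every connected subset of $U$ contained in a leaf of $\W^{cs}$, since it is continuous and takes countably many values there.
\end{enumerate}

We show that $p$ is constant on $Z$. The strong unstable foliation is uniformly transverse to $\W^{cs}$. Hence there is $\delta>0$ such that, for every $a\in X$, projection along the local unstable leaves defines a continuous map
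\[
r_a\colon B(a,\delta)\longrightarrow\W^{cs}(a)
\]
that moves each point by at most $1$ inside its unstable leaf. Since $f^{-1}$ contracts these leaves, there is a sequence $\varepsilon_k\to0$, independent of $a$, such that
\begin{equation}\label{eq:contract}
d\bigl(f^{-k}(z),f^{-k}(r_a(z))\bigr)\leq\varepsilon_k
\qquad\text{for all } z\in B(a,\delta),\ k\geq0.
\end{equation}

Fix a compact neighborhood $K\subset U$ of $Z$, and let $\eta$ be a modulus of continuity of $p$ on $K$. Take $k$ so large that $K$ contains the closed $\varepsilon_k$-neighborhood of $Z$. By Lemma~\ref{lem:pieces}, the manifold $f^k(Z)$ is the union of at most $N$ connected open subsets $P_i\subset B(a_i,\delta)$, where $N$ does not depend on $k$.

The set $f^{-k}(r_{a_i}(P_i))$ is connected and lies in a single leaf of $\W^{cs}$. By \eqref{eq:contract}, it is contained in $K$. Thus $p$ is constant on it by (b). Using \eqref{eq:contract} once more, we obtain
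\[
\diam p\bigl(f^{-k}(P_i)\bigr)\leq2\eta(\varepsilon_k).
\]
The sets $f^{-k}(P_i)$ form an open cover of the connected space $Z$. Consequently,
\[
\diam p(Z)\leq2N\eta(\varepsilon_k).
\]
Letting $k\to\infty$ shows that $p$ is constant on $Z$.

By (a), $Z$ is contained in a leaf of $\W^{cs}$. A connected open subset of $Z$ lying in a foliation box meets at most countably many plaques, and so lies in one of them. Hence $TZ\subset E^s\oplus E^c$. The same argument for $f^{-1}$ gives $TZ\subset E^c\oplus E^u$, and therefore $TZ=E^c|_Z$.
\end{proof}

We now apply this to all small deformations of a center leaf at once.

\begin{proposition}\label{prop:holomorphic}
Let $X$ be in Fujiki's class, and let $f$ be a partially hyperbolic automorphism of $X$ with a compact center foliation whose leaves have bounded volume. Then $E^c$ is holomorphic.
\end{proposition}

\begin{proof}
Let $Y$ be the union of the irreducible components of $\cC(X)$ that contain the cycle of a center leaf. There are finitely many such components by (C1), so $Y$ is compact by (C2). Since $f$ permutes the center leaves, it preserves $Y$. Hence the iterates of any cycle of $Y$ have bounded volume.

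By (C3) and Proposition~\ref{prop:tangent}, there is an open subset $Y^\circ\subset Y$ that contains all center leaves with trivial holonomy and parametrizes a smooth family of submanifolds tangent to $E^c$. Consider the compact analytic set
\[
\cU=\{(Z,x)\in Y\times X\mid x\in|Z|\},
\]
with its projection $e\colon\cU\to X$, and let $\cU^\circ\subset\cU$ be the preimage of $Y^\circ$. Let $\Gr\to X$ be the Grassmann bundle of complex $c$-planes in $TX$. We view $E^c$ as a continuous section $\sigma\colon X\to\Gr$.

Let $\cU_1,\dots,\cU_\ell$ be the irreducible components of $\cU$ that meet $\cU^\circ$. The coherent quotient $e^*\Omega^1_X\to\Omega^1_{\cU/Y}$ is locally free of rank $c$ on $\cU^\circ$. It therefore defines meromorphic maps
\[
\gamma_i\colon\cU_i\dashrightarrow\Gr,\qquad (Z,x)\longmapsto T_xZ,
\]
which are holomorphic on $\cU_i\cap\cU^\circ$. By Remmert's theorem, the image $G_i$ of $\gamma_i$ is a compact analytic set, whose dimension is the generic rank of $\gamma_i$. On the nonempty open subset $\cU_i\cap\cU^\circ$, we have $\gamma_i=\sigma\circ e$. There $\gamma_i$ and $e$ have the same fibers, and so $\dim G_i\leq n$.

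Put $G=\bigcup_iG_i$. If $x$ lies on a center leaf $L$ with trivial holonomy, then $([L],x)\in\cU^\circ$, so $\sigma(x)\in G$. Such points are dense in $X$, and hence $\sigma(X)\subset G$.

Since $\dim G\leq n$, there is a proper analytic subset $A\subset X$ such that $G\to X$ is a finite unramified covering over $X\setminus A$. The continuous section $\sigma$ is thus holomorphic on $X\setminus A$. By Riemann's extension theorem, it is holomorphic on $X$.
\end{proof}

\begin{theorem}\label{thm:kahler}
Let $f$ be a partially hyperbolic automorphism of a compact K\"ahler manifold $X$, with a compact center foliation. Then the center leaves have bounded volume, and $E^c$ is a holomorphic subbundle of $TX$.
\end{theorem}

\begin{proof}
The volume of $L_x$ is $v(x)/c!$, which is bounded by Proposition~\ref{prop:bounded}. Proposition~\ref{prop:holomorphic} then applies.
\end{proof}

\begin{corollary}\label{cor:skew}
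Let $f$ be a fibered partially hyperbolic automorphism of a compact K\"ahler manifold $X$. Then the center leaves are the fibers of a holomorphic submersion $\pi\colon X\to B$ onto a compact K\"ahler manifold, and $f$ induces an Anosov automorphism $g$ of $B$. If $s=1$ or $u=1$, then $B$ is a complex torus and $g$ is affine.
\end{corollary}

\begin{proof}
The center foliation is holomorphic by Theorem~\ref{thm:kahler}, and its leaves are compact with trivial holonomy. Its holomorphic transversals make the leaf space $B$ a complex manifold, for which $\pi$ is a holomorphic submersion and $g$ is an automorphism. If $\omega$ is a K\"ahler form on $X$, then the fiber integral $\pi_*(\omega^{c+1})$ is a K\"ahler form on $B$.

The map $D\pi$ identifies $E^s\oplus E^u$ equivariantly with $\pi^*TB$. The image of $E^s_x$ consists of the vectors contracted by the forward iterates of $g$, so it depends only on $\pi(x)$. The same holds for $E^u_x$ and the backward iterates. Hence $g$ is Anosov.

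The last assertion follows from \cite[Theorem~A]{Zha26}: a holomorphic Anosov diffeomorphism of a compact connected complex manifold whose stable or unstable bundle has rank one is biholomorphically conjugate to an automorphism of a complex torus.
\end{proof}

\section{The case of stable and unstable bundles of rank one}\label{sec:rank one}
In this section $X$ is an arbitrary compact complex manifold. The components of $\cC(X)$ need no longer be compact, and we control the deformations of a leaf through its normal bundle instead.

\begin{lemma}\label{lem:normal}
Let $L$ be a compact connected smooth hypersurface of a complex manifold $W$. Let $L_j\subset W$ be compact smooth hypersurfaces, disjoint from $L$, that converge to $L$ as cycles. Then $N_{L/W}$ is trivial.
\end{lemma}

\begin{proof}
Cover $L$ by finitely many relatively compact coordinate polydiscs, with coordinates $(z_\alpha,w_\alpha)$ and $L=\{w_\alpha=0\}$, in such a way that smaller concentric polydiscs still cover $L$. For large $j$, the hypersurface $L_j$ lies in the union of the smaller polydiscs. In each chart it is a graph $w_\alpha=\varphi_{j,\alpha}(z_\alpha)$, where $\varphi_{j,\alpha}$ is holomorphic and has no zero.

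Let $t_j$ be the largest of the suprema of the $|\varphi_{j,\alpha}|$ over the smaller polydiscs. Then $t_j\to0$, and every point of $L_j$ is at distance $O(t_j)$ from $L$. The functions $\varphi_{j,\alpha}/t_j$ are therefore uniformly bounded on the larger polydiscs. After passing to a subsequence, they converge locally uniformly to holomorphic functions $\psi_\alpha$, not all zero.

On an overlap we have $w_\beta=g_{\beta\alpha}(z_\alpha)w_\alpha+O(|w_\alpha|^2)$, where the $g_{\beta\alpha}$ are the transition functions of $N_{L/W}$. Dividing by $t_j$ and passing to the limit shows that the $\psi_\alpha$ form a nonzero section of $N_{L/W}$. As $L$ is connected, no $\psi_\alpha$ vanishes identically. By Hurwitz's theorem, the section has no zero.
\end{proof}

\begin{theorem}\label{thm:rank one}
Let $f$ be a fibered partially hyperbolic automorphism of type $(1,c,1)$ of a compact complex manifold $X$. Then its center foliation is holomorphic.
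\end{theorem}

\begin{proof}
Let $L$ be a center leaf, let $x\in L$, and let $W^{cs}$ and $W^{cu}$ be the leaves through $x$ of the foliations given by (BB). With their leaf topologies, they are complex manifolds of dimension $c+1$, subfoliated by center leaves.

Choose points $x_j\neq x$ converging to $x$ in its local unstable leaf. For large $j$, the center leaves $L_{x_j}\subset W^{cu}$ are disjoint from $L$. They converge to $L$ as cycles of $W^{cu}$, because $L$ has trivial holonomy. By Lemma~\ref{lem:normal}, the bundle $N_{L/W^{cu}}$ is trivial. The same holds for $N_{L/W^{cs}}$, and thus
\[
N_{L/X}=N_{L/W^{cs}}\oplus N_{L/W^{cu}}\simeq\cO_L^{\oplus2}.
\]

By (C3), a neighborhood of $[L]$ in $\cC(X)$ embeds into $\C^2$. The leaf space is a topological manifold of real dimension four, and it maps continuously and injectively to $\cC(X)$. By invariance of domain, the center leaves near $L$ fill an open subset of $\C^2$. Hence $\cC(X)$ is a smooth surface near $[L]$, and its points there are exactly the center leaves near $L$.

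The universal family over this surface is a complex manifold of dimension $c+2$. Its projection to $X$ is holomorphic and injective, so it is a biholomorphism onto a neighborhood of $L$. On this neighborhood, the center leaves are the fibers of a holomorphic submersion.
\end{proof}

\section{Non-holomorphic center foliations}\label{sec:examples}
We now show that the assumptions of Theorems~\ref{thm:kahler} and~\ref{thm:rank one} are needed. As in \cite{XZ}, we use the non-K\"ahler torus fibrations of Blanchard \cite{Bla56} and Calabi. The observation that lowers the dimension to four is that a single pair of non-real eigenvalues is enough for the construction.

\begin{lemma}\label{lem:matrix}
Let $s\geq1$, $u\geq2$ and $m=s+u$. There is a diagonalizable matrix $M\in\GL_m(\Z)$ that has a non-real eigenvalue, and has $s$ eigenvalues of modulus $<1$ and $u$ eigenvalues of modulus $>1$.
\end{lemma}

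\begin{proof}
Let $K$ be a number field with $m-2$ real places and one complex place, through which we view $K$ as a subfield of $\C$. By Dirichlet's theorem, the logarithms of its units form a lattice in a real vector space of dimension $m-2$. The units of the proper subfield $K\cap\R$ span a subspace of dimension at most $m/2-1<m-2$.

Require the absolute value to be $<1$ at $s$ chosen real places and $>1$ at all other places. This defines a nonempty open cone, which contains lattice points outside that subspace. Take a corresponding unit, and let $M$ be the matrix of multiplication by this unit on the ring of integers of $K$.
\end{proof}

\begin{theorem}\label{thm:examples}
Let $s,c,u$ be positive integers with $\max(s,u)\geq2$. There is a fibered partially hyperbolic automorphism of type $(s,c,u)$ of a compact complex manifold for which $E^c$ is real-analytic, but is holomorphic on no nonempty open set.
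\end{theorem}

\begin{proof}
Passing to the inverse exchanges $s$ and $u$, and taking a product with the identity of a compact complex manifold increases $c$. We may thus assume that $u\geq2$ and $c=1$.

Let $M$ be as in Lemma~\ref{lem:matrix}. It acts on $\C^m$ and preserves the lattice $\Lambda=\Z[i]^m$. Choose linear coordinates $v=(a,b,z_3,\dots,z_m)$ in which
\[
M=\operatorname{diag}(\beta,\overline\beta,\beta_3,\dots,\beta_m).
\]
Consider the vector bundle $\cV=\cO(1)^{\oplus2}\oplus\cO^{\oplus(m-2)}$ on $\P^1$, with homogeneous coordinates $[x_0:x_1]$. To $v\in\C^m$ we attach the holomorphic section
\[
\sigma_v=\bigl(ax_0+\overline bx_1,\ bx_0-\overline ax_1,\ z_3,\dots,z_m\bigr).
\]
It depends $\R$-linearly on $v$. Since
\[
|ax_0+\overline bx_1|^2+|bx_0-\overline ax_1|^2=(|a|^2+|b|^2)(|x_0|^2+|x_1|^2),
\]
the map $(v,x)\mapsto\sigma_v(x)$ is a real-analytic isomorphism of real vector bundles from $\C^m\times\P^1$ to $\cV$. Hence the translations by the sections $\sigma_\lambda$, for $\lambda\in\Lambda$, define a free, proper and holomorphic action on the total space of $\cV$. The quotient $X=\cV/\Lambda$ is a compact complex manifold of dimension $m+1$, real-analytically isomorphic to $(\C^m/\Lambda)\times\P^1$.

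The matrix $\operatorname{diag}(\beta,\overline\beta,\beta_3,\dots,\beta_m)$ also defines a holomorphic automorphism of the bundle $\cV$. It sends $\sigma_v$ to $\sigma_{Mv}$, because
\[
\beta(ax_0+\overline bx_1)=(\beta a)x_0+\overline{(\overline\beta b)}\,x_1,
\qquad
\overline\beta(bx_0-\overline ax_1)=(\overline\beta b)x_0-\overline{(\beta a)}\,x_1 .
\]
It therefore descends to an automorphism $f$ of $X$, which reads $M\times\id$ on $(\C^m/\Lambda)\times\P^1$. Thus $f$ is partially hyperbolic and fibered, of type $(s,1,u)$. The bundle $E^c$ is real-analytic, and the center leaves are the images of the sections $\sigma_v$.

Suppose that $E^c$ is holomorphic on a nonempty open set. By real-analyticity, it is holomorphic everywhere. The center leaves are then the fibers of a holomorphic submersion, so their normal bundles are trivial. But these normal bundles are isomorphic to $\cV$, which has degree $2$.
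\end{proof}

\begin{example}\label{ex:fourfold}
The polynomial $t^3+t-1$ has one real root, which lies in $(0,1)$, and two non-real roots of modulus $>1$. Applied to its companion matrix, the construction gives a fibered system of type $(1,1,2)$ on the fourfold
\[
X=\bigl(\cO(1)\oplus\cO(1)\oplus\cO\bigr)/\Z[i]^3,
\]
with nowhere holomorphic center. By Proposition~\ref{prop:holomorphic}, this fourfold is not bimeromorphic to a K\"ahler manifold.
\end{example}

Our last example shows what can happen on a projective manifold when the center leaves are not all compact.

\begin{example}\label{ex:betti}
Let $\mathcal A\to C$ be a non-isotrivial abelian scheme over a smooth projective curve. Put $X=\mathcal A\times_C\mathcal A$ and $f(a,b)=(2a+b,a+b)$. Over a disc $\Delta\subset C$, a basis of the period lattice identifies $X$ real-analytically with the product of $\Delta$ and a real torus. In these coordinates, $f$ is the product of the identity and a hyperbolic linear map.

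Hence $f$ is partially hyperbolic, and $E^c$ is tangent to the Betti foliation, whose local leaves are the discs $\Delta\times\{\mathrm{pt}\}$. If $E^c$ were holomorphic, it would split the tangent sequence of $X\to C$. The Kodaira--Spencer map would then vanish, which contradicts non-isotriviality.
\end{example}

\begin{thebibliography}{EMS77}

\bibitem[Bar75]{Bar75}
D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975, 1--158.

\bibitem[BB16]{BB16}
D.~Bohnet and C.~Bonatti, \emph{Partially hyperbolic diffeomorphisms with a uniformly compact center foliation: the quotient dynamics}, Ergodic Theory Dynam. Systems 36 (2016), 1067--1105.

\bibitem[Bla56]{Bla56}
A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956), 157--202.

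\bibitem[Can04]{Can04}
S.~Cantat, \emph{Diff\'eomorphismes holomorphes Anosov}, Comment. Math. Helv. 79 (2004), 779--797.

\bibitem[Dou66]{Dou66}
A.~Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier 16 (1966), 1--95.

\bibitem[EMS77]{EMS77}
R.~Edwards, K.~Millett and D.~Sullivan, \emph{Foliations with all leaves compact}, Topology 16 (1977), 13--32.

\bibitem[EMT77]{EMT77}
D.~B.~A.~Epstein, K.~Millett and D.~Tischler, \emph{Leaves without holonomy}, J. London Math. Soc. 16 (1977), 548--552.

\bibitem[Eps76]{Eps76}
D.~B.~A.~Epstein, \emph{Foliations with all leaves compact}, Ann. Inst. Fourier 26 (1976), 265--282.

\bibitem[Fuj78]{Fuj78}
A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. 14 (1978), 1--52.

\bibitem[Ghy95]{Ghy95}
\'E.~Ghys, \emph{Holomorphic Anosov systems}, Invent. Math. 119 (1995), 585--614.

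\bibitem[Gro03]{Gro03}
M.~Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. 49 (2003), 217--235.

\bibitem[Lie78]{Lie78}
D.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. 670, Springer, 1978, 140--186.

\bibitem[New31]{New31}
M.~H.~A.~Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. 2 (1931), 1--8.

\bibitem[SW00]{SW00}
M.~Shub and A.~Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. 139 (2000), 495--508.

\bibitem[XZ]{XZ}
D.~Xu and J.~Zhang, \emph{On holomorphic partially hyperbolic systems}, arXiv:2401.04310.

\bibitem[Zha26]{Zha26}
J.~Zhang, \emph{Codimension-one holomorphic Anosov diffeomorphisms}, arXiv:2609.37695.

\end{thebibliography}

\end{document}
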